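\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathcal{V}}
\begin{document}

\begin{center}
{\large\bf On Charged Matter and Tree-Level Moduli Stabilization}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether charged matter on $D7$ branes can fix the K\"ahler moduli of type IIB effective supergravity at tree level, when the matter fields are dynamical and gauge invariance is imposed. We prove that a Minkowski vacuum never fixes the volume, and that a de Sitter vacuum requires a ratio of $U(1)$ charges larger than three. We then construct de Sitter minima with charge ratio four, using only the flux superpotential and cubic Yukawa couplings. They exist for any number of K\"ahler moduli, any Calabi--Yau intersection numbers and any string coupling, with the dilaton either decoupled or light. All physical scalars except the RR axions are massive, and the volume grows as $|W_0|^{-3}$ for small $W_0$. No non-perturbative effect, $\alpha'$ correction, loop correction or antibrane is used. The results concern the four-dimensional theory; we do not give a compactification with the required matter content.
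\end{abstract}

\section{Introduction}

Three-form fluxes in type IIB orientifolds give masses to the complex structure moduli and the dilaton, but they leave a no-scale potential for the K\"ahler moduli \cite{GKP}. The KKLT and large volume scenarios lift these directions with non-perturbative superpotentials and reach de Sitter (dS) space through a separate uplift \cite{KKLT,LVS}. Magnetic flux on $D7$ branes can supply an uplifting D-term \cite{BKQ}, although gauge invariance ties this term to the F-terms and restricts its use \cite{Choi,VZ}.

Awad, Chamoun and Khalil \cite{ACK} proposed that charged matter could do the whole job at tree level. A matter vev competes with the field-dependent Fayet--Iliopoulos (FI) term, and the D-term then fixes the volume. They treated one K\"ahler modulus and inserted the matter vevs as fixed parameters, leaving their determination open. This is the essential difficulty. If the vevs can move, the D-term fixes only one combination of the volume and the matter fields, and the other combination is flat or runs away. Later schemes that avoid non-perturbative effects fix the overall volume with $\alpha'$ or loop corrections instead \cite{vGH,BHK,PW,CLW,ACL,KOOT,BQ,LS}.

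In this letter we settle the question for the $D7$ sector of the theory of \cite{ACK}, extended to any number $h$ of K\"ahler moduli. We first derive exact restrictions on its vacua. They show that the $D7$ vacua of \cite{ACK} do not survive when the matter fields are varied, and they identify what is missing, namely F-terms of sufficiently large charge. We then give a cubic superpotential with such F-terms and prove that it has dS minima which fix all $h$ cycle volumes and all matter fields. The volume can be made arbitrarily large, and the K\"ahler class can be placed near any chosen ray of the K\"ahler cone. We treat both cases considered in \cite{ACK}: $i)$ the dilaton is fixed at a high scale; $ii)$ the dilaton is light. To our knowledge these are the first dS minima of this no-scale theory with dynamical matter and an uncorrected K\"ahler potential.

Section 2 recalls the effective theory and the earlier approaches. Section 3 contains the restrictions, the construction and the effect of corrections. Section 4 summarizes the results and their limits.

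\section{No-scale stabilization and its variants}

We set $M_P=1$, take $h^{1,1}_-=0$, and assume as in \cite{ACK} that the complex structure moduli have been integrated out. Let $t^I$, $I=1,\dots,h$, be the components of the K\"ahler class $J$. The volume, the moduli and their K\"ahler potential are \cite{GL}
\be
\vol=\frac16\int J^3,\qquad \tau_I=\re T_I=\frac{\partial\vol}{\partial t^I},\qquad K_0=-2\log\vol .
\ee
They obey the no-scale identity $K_0^{I\bar J}\partial_IK_0\,\partial_{\bar J}K_0=3$. We will use the dual variables
\be\label{ell}
\ell^I=-\frac{\partial K_0}{\partial T_I}=\frac{t^I}{2\vol},\qquad e^{K_0}=\frac43\int \ell^{\,3}.
\ee
The class $\ell$ is proportional to $J$, and its components are coordinates on the K\"ahler cone. Under $\tau\to\lambda\tau$ one has $\ell\to\ell/\lambda$ and $e^{K_0}\to\lambda^{-3}e^{K_0}$.

World-volume flux gauges the shifts of ${\rm Im}\,T_I$ and produces FI terms linear in $\ell$ \cite{JL,CGQS}. D-terms of this kind, combined with flux-induced masses, have been used to fix K\"ahler moduli \cite{GdM}. At leading order, however, the vanishing of an FI term is a homogeneous condition and fixes only ratios of cycle volumes. If matter vevs cancel the FI term, their soft masses give the positive runaway term used in T-brane uplifting \cite{CGQS,CQV}.

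The overall volume is therefore usually fixed by something else. One may balance the $\alpha'^3$ correction against string loops \cite{vGH,BHK,PW}, logarithmic loops \cite{ACL,LS} or higher-derivative terms \cite{CLW}, or one may use logarithmic running \cite{BQ}. Such minima depend on the signs and sizes of the corrections. Models that combine an FI term with a matter superpotential are closer to ours \cite{DMPR,KQ,LLN,WW}, but they include non-perturbative terms. The dS vacua of \cite{VZ} and \cite{ENNO} use, respectively, a gauged R-symmetry and a superpotential that depends on the K\"ahler moduli. We use none of these ingredients.

\section{Dynamical matter fields and D-terms}

Let $C_i$ be $D7$ matter fields, and write $s=S+\bar S$ and $x=\sum_i|C_i|^2/s$. Following \cite{ACK,IMR}, we take
\be\label{model}
K=K_0-\log s+x,\qquad W=A+BS+w(C).
\ee
The gauge group is a product of $U(1)$ factors acting as
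\be
C_i\to e^{iq_{ai}\theta_a}C_i,\qquad T_I\to T_I+ik_{aI}\theta_a ,
\ee
and $w$ is an invariant polynomial. The gauge kinetic functions $f_a$ are real linear combinations of the $T_I$, with $\re f_a>0$. The D-terms are
\be
D_a=\frac{\mu_a}{s}-\xi_a,\qquad \mu_a=\sum_iq_{ai}|C_i|^2,\qquad \xi_a=k_{aI}\ell^I .
\ee
We omit the $D3$ sector, and with it the term $E_3/\re S$ that supplies the vacuum energy in the dS examples of \cite{ACK}. That term would require gauging the shift of $S$, which is not a symmetry of $A+BS$ for $B\neq0$.

The metric in the $(S,C)$ directions is
\[
\frac1s\sum_i\Big|dC_i-\frac{C_i}{s}dS\Big|^2+\frac{1+x}{s^2}|dS|^2 .
\]
With the no-scale identity this gives the exact potential $V=V_C+V_S+V_D$, where
\be\label{V}
V_C=e^{K_0+x}\sum_i|F_i|^2,\qquad V_S=\frac{e^{K_0+x}\,|G|^2}{s(1+x)},\qquad V_D=\sum_a\frac{D_a^2}{2\,\re f_a},
\ee
\be
F_i=w_i+\frac{W\bar C_i}{s},\qquad G=Bs-W+\sum_iC_iw_i,\qquad w_i=\frac{\partial w}{\partial C_i}.
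\ee
In case $i)$ one sets $S=S_0$, replaces $A+BS$ by a constant $W_0$, and drops $V_S$. In both cases $V\geq0$, and the gravitino mass is $m_{3/2}^2=e^{K_0+x}|W|^2/s$. Gauge invariance of $w$ implies
\be\label{gauge}
\sum_iq_{ai}C_iF_i=\frac{W\mu_a}{s}.
\ee

\paragraph{Restrictions on the vacua.}
At any point of field space, define $d_a=D_a/\re f_a$ and the effective charges $Q_i=\sum_ad_aq_{ai}$.

\medskip\noindent{\bf Proposition.} {\it The following hold in both cases $i)$ and $ii)$.

(a) Every point with $V=0$ lies on a curve of such points along which $\vol$ varies.

(b) At a critical point with $V>0$, let $Q_+$ be the smallest positive charge among fields with $C_i\neq0$, and $Q_F$ the largest charge among fields with $F_i\neq0$. Both exist, and
\be\label{bound}
Q_F>3Q_++6m_{3/2}^2 .
\ee

(c) No critical point with $V>0$ has all $w_i=0$.}

\medskip\noindent{\it Proof.} If $V=0$, every square in (\ref{V}) vanishes. When $W\neq0$, Eq.~(\ref{gauge}) gives $\mu_a=0$ and hence $\xi_a=0$, so $\tau\to\lambda\tau$ is a flat direction.

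When $W=0$, all $w_i$ vanish. The conditions $W=w_i=G=0$ are preserved by $C_i\to e^{q_{ai}\sigma_a}C_i$ for real $\sigma_a$. Along this orbit $\mu$ takes values in the span of the charge vectors of the non-zero fields. Its Jacobian $2\sum_iq_{ai}q_{bi}|C_i|^2$ is invertible on that span, and $\xi=\mu/s$ belongs to it. We can therefore solve $\mu/s=\xi/\lambda$ for all $\lambda$ near 1. This proves (a).

At a critical point, stationarity under $\tau\to\lambda\tau$ gives $\sum_ad_a\xi_a=3V_C+3V_S+V_D$. Adding $\sum_ad_aD_a=2V_D$, we find
\be\label{id1}
\frac1s\sum_iQ_i|C_i|^2=3V .
\ee
Next we vary along $C_i\to e^{Q_i\sigma}C_i$, holding the $Q_i$ at their critical values. Stationarity along such complexified gauge directions is a standard source of relations between F- and D-terms \cite{GRS}. Both $W$ and $G$ are constant on this curve. Denoting $d/d\sigma$ at $\sigma=0$ by a prime,
\[
x'=6V,\qquad F_i'=-Q_iF_i+\frac{2Q_iW\bar C_i}{s}.
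\]
Using (\ref{gauge}) and (\ref{id1}), we obtain
\begin{align*}
V_C'&=6VV_C-2e^{K_0+x}\sum_iQ_i|F_i|^2+12Vm_{3/2}^2,\\
V_S'&=\frac{6xVV_S}{1+x},\qquad V_D'=\frac2s\sum_iQ_i^2|C_i|^2 .
\end{align*}
The sum vanishes, so
\be\label{id2}
e^{K_0+x}\sum_iQ_i|F_i|^2=\frac1s\sum_iQ_i^2|C_i|^2+3V\Big(2m_{3/2}^2+V_C+\frac{xV_S}{1+x}\Big).
\ee
Suppose $V>0$. By (\ref{id1}), $Q_+$ exists and the first term on the right of (\ref{id2}) is at least $3VQ_+$. The left side is then positive, so $V_C>0$ and $Q_F>0$. The left side is also at most $Q_FV_C\leq Q_FV$. Dividing by $V$ proves (b).

If all $w_i$ vanished, the left side would equal $3Vm_{3/2}^2$ by (\ref{id1}), while the right side exceeds $6Vm_{3/2}^2$. This proves (c). $\square$

\medskip
In \cite{ACK} at most one field of each Yukawa monomial has a vev, so $w_i=0$. Parts (a) and (c) show that this configuration cannot fix the volume once the $D7$ matter is dynamical.

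For a single $U(1)$, choose the sign of the generator so that $D>0$. Then $d=3Vs/\mu$ and $\mu/s>\xi>0$, and (\ref{bound}) implies
\be\label{single}
q_F>3q_+,\qquad V>\frac{2\xi}{q_F}\,m_{3/2}^2 .
\ee
If a field of unit charge has a vev, some F-term must therefore carry charge at least four. We now show that four is enough.

\paragraph{The de Sitter vacua.}
The potential does not depend on the axions ${\rm Im}\,T_I$. We call a minimum {\it non-degenerate} if its Hessian is positive definite transverse to the gauge orbits and the axion shifts.

\medskip\noindent{\bf Theorem.} {\it Fix any Calabi--Yau intersection form, any K\"ahler class $J_0$, any $h$ gauge kinetic functions that are positive at $J_0$, and any $S_0$ with $s_0=2\,\re S_0>0$. There exist a $U(1)^h$ gauging with integer charges $|q_{ai}|\leq4$, a set of $7h+1$ matter fields, an invariant homogeneous cubic $w$ and a constant $m>0$ with the following property. Take
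\be\label{flux}
i)\quad W_0=m\eps s_0,\qquad\qquad ii)\quad B=m\eps,\quad A=B\bar S_0 .
\ee
Then for all sufficiently small $\eps>0$ the potential (\ref{V}) has a non-degenerate local minimum with $V>0$. As $\eps\to0$ one has $S\to S_0$, and
\be\label{scal}
\eps^{3}\,\vol,\qquad \eps^{-4}\,m_{3/2},\qquad \eps^{-10}\,V
\ee
tend to positive constants. The limiting ray of $J$ can be placed arbitrarily close to that of $J_0$. The same conclusions hold for every invariant cubic sufficiently close to $w$.}

\medskip
The proof repeatedly uses a standard consequence of the inverse function theorem:
\begin{quote}
$(*)$ If a family of functions converges in $C^2$ near a minimum of the limit with positive definite Hessian, then its members eventually have minima with positive definite Hessian, and these converge to the given one.
\end{quote}
We choose the gauging, reduce case $i)$ to a problem for the matter fields alone, solve that problem, and then restore the dilaton.

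The K\"ahler cone is open and rational classes are dense in it. We can thus choose a basis $\omega_1,\dots,\omega_h$ of rational K\"ahler classes such that
\[
J_0=\sum_a\rho_{0a}\,\omega_a,\qquad \rho_{0a}>0 .
\]
Let $k_{aI}$ be the dual basis. It becomes integral after the $\omega_a$ are divided by a common integer, which we absorb in $\rho_{0a}$. Then $\ell=\sum_a\xi_a\omega_a$, and the FI terms serve as coordinates for the K\"ahler moduli. By (\ref{ell}),
\be\label{P}
e^{K_0}=P(\xi)\equiv\frac43\sum_{a,b,c}\xi_a\xi_b\xi_c\int\omega_a\,\omega_b\,\omega_c .
\ee
All coefficients of $P$ are positive, since the $\omega_a$ are K\"ahler classes. In these coordinates $\re f_a$ is homogeneous of degree $-1$.

\paragraph{Decoupled dilaton.}
Let $w$ be any invariant homogeneous cubic. Replace $(C_i,\xi_a)$ by new coordinates $(\phi_i,u_a)$ through
\be\label{resc}
C_i=\eps\phi_i,\qquad \xi_a=\eps^2\hat\xi_a,\qquad \hat\xi_a=\frac{\mu_a(\phi)}{s}-\eps^2u_a .
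\ee
Then $D_a=\eps^4u_a$ and $x=\eps^2\sum_i|\phi_i|^2/s$. In case $i)$ we have, exactly,
\be\label{Vi}
\frac{V}{\eps^{10}}=P(\hat\xi)\,e^x\sum_i\Big|w_i(\phi)+\Big(m+\frac{\eps^2w(\phi)}{s_0}\Big)\bar\phi_i\Big|^2+\sum_a\frac{u_a^2}{2\,\re f_a(\hat\xi)} .
\ee
The right side is smooth at $\eps=0$ whenever $\mu(\phi)$ is near $\rho_0$. Its limit is
\be\label{lim}
\frac{E(\phi)}{s_0^3}+\sum_a\frac{u_a^2}{2\,\re f_a(\mu/s_0)},\qquad
E(\phi)=P\big(\mu(\phi)\big)\sum_i\big|w_i(\phi)+m\bar\phi_i\big|^2 .
\ee
By $(*)$, it suffices to find a non-degenerate minimum of $E$ with $E>0$ and $\mu$ near $\rho_0$. The factor $P(\mu)$ expresses the usual runaway: it drives the charged vevs to zero, and with them $\xi\sim1/\tau$. To stop it, an F-term must grow fast enough as $\mu$ decreases.

We introduce one neutral field $N$ and, for each $a$, seven fields that are charged only under $U(1)_a$:
\[
\begin{array}{c|ccccccc}
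\text{field}&z_a&p_a&r_a&L_a&M_a&X_a&Y_a\\\hline
\text{charge}&1&-1&-2&0&2&4&2
\end{array}
\]
These letters denote the components of $\phi$. We set $m=\eta^2$ and choose a superpotential of O'Raifeartaigh type \cite{OR},
\begin{align}\label{w}
w=-\frac{\eta^4}{3}N^3+\sum_a\Big[&L_a\big(z_ap_a-c\eta^4N^2\big)+M_a\big(p_a^2-c\eta^2Nr_a\big)\nonumber\\
&+\eta\,\alpha_aX_ar_a^2+\eta^3\beta_aY_aNr_a\Big].
\end{align}
Here $c$ and $\eta$ are small positive constants, and
\be\label{ab}
\alpha_a=\frac{\sqrt{\pi_a}\,\rho_{0a}^2}{c^2},\qquad \beta_a=\frac{\sqrt{\pi_a}\,\rho_{0a}}{c},\qquad
\pi_a=\frac{\partial\log P}{\partial\log\xi_a}\bigg|_{\xi=\rho_0}.
\ee
Note that $\pi_a>0$ and $\sum_a\pi_a=3$. We will fix $c$ first, then $\eta$, and finally $\eps$. We use the gauge symmetry to make each $z_a$ real and positive, and write $\rho_a=z_a^2$.

Put $N=\hat N/\eta^2$, $L_a=\eta\hat L_a$ and $M_a=\eta\hat M_a$. Suppressing the index $a$, the quantities $\mathcal F_i=w_i+\eta^2\bar\phi_i$ are
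\begin{align}
\mathcal F_N&=\bar{\hat N}-\hat N^2-\eta^3\sum\big(2c\hat N\hat L+c\hat Mr-\beta Yr\big),\nonumber\\
\mathcal F_L&=zp-c\hat N^2+\eta^3\bar{\hat L},\qquad
\mathcal F_M=p^2-c\hat Nr+\eta^3\bar{\hat M},\label{stiff}\\[2mm]
\mathcal F_X&=\eta\,(\alpha r^2+\eta\bar X),\qquad \mathcal F_Y=\eta\,(\beta\hat Nr+\eta\bar Y),\nonumber\\
\mathcal F_z&=\eta\,(\hat Lp+\eta\bar z),\qquad \mathcal F_p=\eta\,(\hat Lz+2\hat Mp+\eta\bar p),\nonumber\\
\mathcal F_r&=\eta\,(2\alpha Xr+\beta\hat NY-c\hat N\hat M+\eta\bar r).\label{soft}
\end{align}
At $\eta=0$ the expressions (\ref{stiff}) vanish for
\be\label{branch}
\hat N=1,\qquad p=\frac cz,\qquad r=\frac c{z^2}.
\ee
Their Jacobian with respect to $(\hat N,p,r)$ is block triangular there. The diagonal blocks are the real-linear map $\delta\hat N\mapsto\delta\bar{\hat N}-2\delta\hat N$, multiplication by $z$, and multiplication by $-c$. All are invertible.

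We may therefore trade $(\hat N,p_a,r_a)$ for coordinates $y$ defined by $(\mathcal F_N,\mathcal F_{L_a},\mathcal F_{M_a})=\eta y$. By the implicit function theorem, $\hat N$, $p$ and $r$ are smooth functions of $\eta$ and the new coordinates, and they reduce to (\ref{branch}) at $\eta=0$. Hence $E/\eta^2$ is smooth at $\eta=0$, with limit
\be\label{E0}
E_0=P(\mu)\Big[U(\rho)+|y|^2+\sum_aR_a\Big],
\ee
where
\begin{align}
U(\rho)&=\sum_a\pi_a\Big(\frac{\rho_{0a}^4}{\rho_a^4}+\frac{\rho_{0a}^2}{\rho_a^2}\Big),\label{U}\\
R_a&=|\hat L_ap_a|^2+|\hat L_az_a+2\hat M_ap_a|^2+|2\alpha_aX_ar_a+\beta_aY_a-c\hat M_a|^2,\\
\mu_a&=\rho_a-\frac{c^2}{\rho_a}-\frac{2c^2}{\rho_a^2}+4|X_a|^2+2|Y_a|^2 .\label{mu}
\end{align}

Consider first the locus $y=\hat L=\hat M=X=Y=0$. There $E_0$ is a function of $\rho$ which is smooth in $c$ and tends to $P(\rho)U(\rho)$ as $c\to0$. Let $v_a=\log(\rho_a/\rho_{0a})$. At $v=0$ we have $U=6$ and
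\be
\frac{\partial\log U}{\partial v_a}=-\pi_a,\qquad
\frac{\partial^2\log U}{\partial v_a\partial v_b}=\frac{10}{3}\pi_a\delta_{ab}-\pi_a\pi_b .
\ee
By (\ref{ab}), the gradient cancels that of $\log P$. The Cauchy--Schwarz inequality gives $(\sum_a\pi_av_a)^2\leq3\sum_a\pi_av_a^2$, so the Hessian of $\log U$ is at least $\frac13\,{\rm diag}(\pi_a)$.

The function $\log P$ is convex in $v$, because it is the logarithm of a sum of exponentials with positive coefficients. Thus $PU$ has a non-degenerate minimum at $\rho_0$, whatever the intersection numbers are. By $(*)$, this minimum persists for small $c>0$. We fix such a $c$.

The function $E_0$ is even under a simultaneous change of sign of $y,\hat L,\hat M,X,Y$. These variables therefore have no linear terms and do not mix with $\rho$ in the Hessian. Their quadratic form is
\be\label{quad}
P\,\Big(|y|^2+\sum_aR_a\Big)+U\sum_a\frac{\partial P}{\partial\mu_a}\big(4|X_a|^2+2|Y_a|^2\big).
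\ee
Every term is non-negative, and $\partial P/\partial\mu_a>0$. If (\ref{quad}) vanishes, then $y=X=Y=0$. The first and third squares in $R_a$ then give $\hat L=\hat M=0$. Hence (\ref{quad}) is positive definite. Its last term is the mass induced by the D-terms, which lifts the pseudo-moduli because $X$ and $Y$ have positive charge.

So $E_0$ has a non-degenerate minimum with $E_0>0$. By $(*)$, so does $E$ for small $\eta>0$. We fix such an $\eta$ and call the minimum $\phi_*$. The vector $\mu(\phi_*)$ is as close to $\rho_0$ as we wish. A small change of the couplings in $w$ is a $C^2$-small change of $E$, so the minimum persists under it.

Applying $(*)$ to (\ref{Vi}) now gives the dS minimum. At this minimum
\be
\frac1{\eps^{6}\vol^2}\to\frac{P(\mu(\phi_*))}{s_0^3},\qquad
\vol^2\,\frac{m_{3/2}^2}{\eps^2}\to m^2s_0,\qquad
\frac{V}{\eps^{10}}\to\frac{E(\phi_*)}{s_0^3}.
\ee
This proves the theorem in case $i)$.

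\paragraph{Light dilaton.}
In case $ii)$, Eq.~(\ref{flux}) and the homogeneity of $w$ give $G=m\eps(\bar S-\bar S_0)+2\eps^3w(\phi)$. We trade $S$ for $\gamma=G/\eps^2$, so that
\be
\bar S=\bar S_0+\frac{\eps\gamma-2\eps^2w(\phi)}{m},
\ee
and keep (\ref{resc}). Equation (\ref{Vi}) changes in two ways. The coefficient of $\bar\phi_i$ becomes $[m(S+\bar S_0)+\eps^2w]/s$, which again tends to $m$. In addition, $V_S$ contributes the term $P(\hat\xi)e^x|\gamma|^2/(s(1+x))$.

The result is still smooth at $\eps=0$. Its limit is (\ref{lim}) plus $P(\mu)|\gamma|^2/s_0^4$, and this has a non-degenerate minimum at $\phi=\phi_*$, $u=\gamma=0$. One more application of $(*)$ completes the proof. $\square$

\medskip
As an illustration, take $h=1$, $K_0=-3\log(T+\bar T)$ and $\rho_0=1$. To leading order in $\eps$, $\eta$ and $c$, eliminating the other fields leaves
\be
V\simeq\frac{V_0}{2}\Big(\frac{\tau}{\tau_0}+\frac{\tau_0}{\tau}\Big),\qquad
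\tau_0\simeq\frac{3ks_0}{2\eps^2},\qquad V_0\simeq\frac{6\xi}{\eta^2}\,m_{3/2}^2 ,
\ee
for $\tau$ near $\tau_0$. The term that rises with $\tau$ is the F-term of the charge-four field. The canonical field $\sqrt{3/2}\,\log\tau$ has squared mass $\frac23V_0=2H^2$. Comparison with (\ref{single}) shows that both the charge four and the scaling $V\sim m_{3/2}^2/\tau$ are the smallest possible for a model with $q_+=1$.

\paragraph{Anomalies.}
Since $f_a$ shifts under the gauge group, the fermions must carry a matching Green--Schwarz anomaly. This can be arranged without disturbing the vacuum.

Add a pair $\chi,\tilde\chi$ with Yukawa coupling $z_a\chi\tilde\chi$ or $p_a\chi\tilde\chi$. Its charge vectors are $q$ and $-q'$, where $q$ is any integer vector and $q'$ differs from it by $\pm1$ in the $a$-th entry. The pair contributes $(q\cdot\theta)^3-(q'\cdot\theta)^3$ to the cubic anomaly and $(q-q')\cdot\theta$ to the gravitational one. Summing along a lattice path from $q$ to $0$ gives exactly the anomalies of one fermion of charge $q$. Such pairs can therefore bring the total anomaly to that of any spectrum with integer charges.

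In the limit $\eta\to0$, rescale $\chi$ and $\tilde\chi$ by $\eta$, as was done for $L$ and $M$. Their only effect on (\ref{E0}) is to add $|z_a|^2$ or $|p_a|^2$ times $|\chi|^2+|\tilde\chi|^2$ inside the bracket. They are massive, and the rest of the proof is unchanged.

\paragraph{Corrections.}
We finally check which corrections the vacuum tolerates. Consider a gauge- and shift-invariant term
\be\label{dK}
\delta K=\eps^\nu\,\hat K(\eps^2\tau,S,\phi),
\ee
where $\hat K$ and its derivatives up to fourth order are bounded near the vacuum. With $F^A=K^{A\bar B}\overline{D_BW}$, the first-order change of $V_F=V_C+V_S$ is
\be\label{dV}
\delta V_F=V_F\,\delta K+e^K\Big[2\,\re\big(W F^A\delta K_A\big)-\delta K_{A\bar B}F^A\bar F^{\bar B}\Big].
\ee
In the coordinates $(\eps^2T,S,C)$ the metric is of order one and $e^K=O(\eps^6)$. Both $W$ and the $T$ components of $F^A$ are $O(\eps)$, and the other components are $O(\eps^2)$. Each derivative of $\delta K$ with respect to $C$ costs a factor $1/\eps$. It follows that $\delta V_F=O(\eps^{8+\nu})$, and for $\nu>2$ the higher orders in $\delta K$ are smaller still.

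The change of $D_a$ is $O(\eps^\nu)$. We absorb it by defining $u_a$ as the corrected $D_a/\eps^4$, which shifts $\hat\xi$ by $O(\eps^{\nu-2})$. For $\nu>2$ the function $V/\eps^{10}$ thus has the same $C^2$ limit as before, and the vacuum survives with either sign of the correction. This covers the $\alpha'^3$ term $\delta K\propto1/\vol$ \cite{BBHL} and winding loops $\delta K\sim\tau^{-2}$ \cite{BHK2}. It also covers the logarithmic loops of \cite{ACL}, which are of order $\eps^3\log\eps$.

The Kaluza--Klein loop correction $\delta K\sim1/\tau$ of \cite{BHK2} has $\nu=2$. For a matter-independent $\delta K$ that is homogeneous of degree $-n$ in $\tau$, with $n\geq1$, inserting $F^{T_I}=-2\tau_I\bar W$ in (\ref{dV}) gives
\be
\delta V_F=-n(n-1)\,m_{3/2}^2\,\delta K+O(\eps^{9+2n}).
\ee
The first term vanishes for $n=1$, which is the extended no-scale cancellation \cite{vGH,CCQ}. The change of $D_a$ is $O(\eps^4)$ and is absorbed as before. The vacuum therefore survives this correction too.

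Matter-dependent terms with $\nu=2$, such as $\tau|C|^4$, are not suppressed by $\eps$. They can arise from Kaluza--Klein exchange, and the $U(1)$ gauge bosons have masses of the same order $\eps^2$ as the Kaluza--Klein scale. By $(*)$ the minimum persists if their coefficients are small enough at fixed $c$ and $\eta$, but we have not shown that this happens in a compactification. T-brane vacua also have $|C|^2\sim1/\tau$, and their control has recently been questioned \cite{J1,J2}.

\section{Conclusions}

We have shown that charged matter and D-terms suffice to fix all K\"ahler moduli in a dS minimum of tree-level no-scale supergravity. The matter vevs, which were inputs in \cite{ACK}, are determined by a gauge-invariant cubic superpotential. The construction works for every Calabi--Yau intersection form, with a heavy or a light dilaton, and it needs no assumption on the sign of the Euler number or of the loop corrections. We also proved that Minkowski vacua of this theory never fix the volume and that dS vacua need a charge ratio above three. Our model has the smallest integer ratio allowed.

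These are statements about the effective theory. We have not found a brane configuration with the spectrum and hierarchical couplings of (\ref{w}), and in a given compactification flux quantization limits how small $\eps$ can be. The proof establishes existence for small $c$, $\eta$ and $\eps$ without giving numerical thresholds. The minima are local, and the $h$ RR axions remain massless, as in any scheme that preserves their shift symmetries. Finally, although $V/m_{3/2}^2\to0$ at large volume, Eq.~(\ref{single}) shows that in the one-$U(1)$ theory the vacuum energy cannot be tuned to zero at fixed volume and gravitino mass.

\end{document}
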